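\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dint}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\prosec}{\diamondsuit}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\begin{document}
\title{\bf Large Deviations for the Volume of Random Projections\\ and Sections of Convex Bodies in Proportional Dimension}
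\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small Let $K_N\subseteq\R^N$ be arbitrary symmetric convex bodies in a regular $M$-position, and let $E_N$ be a uniform random subspace of dimension proportional to $N$. We prove a large deviation principle at speed $N^2$ for small projections and large sections of $K_N$, with a variational formula for the rate function. For $\ell_p^N$-balls this gives a full large deviation principle in the range of $p$ for which Prochno, Th\"ale, and Tuchel treated subspaces of fixed dimension. We also show that, in proportional dimension, the normalized affine quermassintegral of any symmetric convex body equals its minimal classical quermassintegral up to a factor $1+o(1)$. Hence the Alexandrov--Fenchel-type inequalities conjectured by Lutwak hold asymptotically in this regime. The main tool is an entropy bound for the self-energies of a uniformly convex potential.
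\end{abstract}

\tableofcontents

\section{Introduction}

Random projections and sections are basic tools of Asymptotic Geometric Analysis. In many of its central results, such as Kashin's decomposition or Milman's quotient of subspace theorem, the dimension of the subspace is proportional to that of the ambient space; see \cite{AGM,Pisier}. The classical theory describes the volume radius of such projections and sections up to constant factors. Large deviation theory asks for more, namely for the exact exponential cost of changing it by a given factor.

Limit theorems for these volumes were first obtained when the dimension or the codimension is fixed. Paouris, Pivovarov, and Zinn \cite{PPZ} proved a central limit theorem for projections of the cube, and Adamczak, Pivovarov, and Simanjuntak \cite{APS} proved one for sections of $\ell_p^N$-balls of fixed codimension. Our starting point is the work of Prochno, Th\"ale, and Tuchel \cite{PTT}. For a uniform random subspace $E_N$ of fixed dimension $m$ they obtained, among other results, a large deviation principle (LDP) at speed $N$ for the rescaled volumes
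\[
\vol_m(\B_p^N|E_N),\quad 2<p\le\infty,\qquad\text{and}\qquad \vol_m(\B_p^N\cap E_N),\quad 1\le p<2 .
\]
Their proof writes the volume as a functional of the empirical measure of $N$ vectors in $\R^m$ and applies a Sanov-type theorem of Kim and Ramanan \cite{KR}. It needs both the coordinate structure of $\B_p^N$ and a fixed $m$. See \cite{GPT} for projections with $1<p<2$, and \cite{KMP} for the intrinsic volumes of $\B_p^N$.

A second motivation comes from affine convex geometry. Lutwak's affine quermassintegrals are the moments of order $-N$ of the volume of a random projection, and their duals are the moments of order $N$ of the volume of a random section. They are thus large deviation quantities. Lutwak \cite{Lutwak} conjectured that the former satisfy the same chain of inequalities as the classical quermassintegrals, and Milman and Yehudayoff \cite{MY} proved the comparison with the last term of the chain, the volume. For estimates of affine and of minimal quermassintegrals up to constant or logarithmic factors we refer to \cite{DP,PaPa,PaPi}.

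This paper treats subspaces of proportional dimension and has three aims.
\begin{itemize}
\item[(i)] We determine the large deviations of small projections and of large sections for general symmetric convex bodies. No product structure or further symmetry is assumed.
\item[(ii)] We identify the affine and the dual affine quermassintegrals up to a factor $1+o(1)$.
\item[(iii)] We prove the counterpart in proportional dimension of the LDP of \cite{PTT}.
\end{itemize}

The idea is to attach to each subspace a quadratic form which imitates the body near that subspace. We show that, up to a small error, only $e^{o(N^2)}$ such forms occur. At speed $N^2$ the body may therefore be replaced by an ellipsoid, over which one then optimizes.

Several ingredients come from other fields. For sections, the quadratic form is the self-energy, and the functional $\Phi$ below is a version of the Luttinger--Ward functional; both were studied for Gibbs measures by Lin and Lindsey \cite{LL}. Our variational formula has the shape of the expectation consistent approximation of Opper and Winther \cite{OW}. The principle that a gradient of low complexity leads to a mean-field formula is due to Chatterjee and Dembo \cite{CD}; see also Eldan \cite{Eldan}. For ellipsoids we use a convexity argument of Guionnet \cite{Gui} and, as in \cite{BGH}, obtain lower bounds from the differentiability of a limiting spherical integral.

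\section{Main results}

We first present the theorems on volumes and then the two structural results behind them.

A \emph{body} is an origin-symmetric convex body. We write $\G_{m,N}$ for the Grassmannian, $\mu_{m,N}$ for its Haar probability measure, and $P_E$ for the orthogonal projection onto $E$. Symmetric matrices are ordered by $\preceq$, and scalars stand for multiples of the identity. We put $\ip AB=\tr(A^*B)$ and $q_J(x)=\frac12\ip{Jx}x$. The compression of $B$ to $E$ is $B_E=P_EB|_E$. As in \cite{PTT}, $K\prosec E$ denotes the projection $K|E$ or the section $K\cap E$. \emph{In $\pm$, the upper sign refers to projections and the lower sign to sections.}

\subsection{Statement of the main theorems}

We study the function
\[
f_K(E):=\pm2\log\frac{\vol_m(K\prosec E)}{(2\pi)^{m/2}},\qquad E\in\G_{m,N}.
\]
It is small when the projection is small, or when the section is large. For $J\succ0$ let
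\[
Z_K(J):=\frac1{(2\pi)^{N/2}}\begin{cases}
\int_{\R^N}\max_{x\in K}e^{-q_{J^{-1}}(z-x)}\,\dint z&:\ \prosec=|\\[3pt]
\int_Ke^{-q_J(x)}\,\dint x&:\ \prosec=\cap,
\end{cases}
\qquad F_K(J):=\pm2\log Z_K(J).
\]
Up to a determinant, $Z_K(J)$ is the Wills functional, respectively the Gaussian measure, of a linear image of $K$. For $\Sigma\succ0$ define
\begin{equation}\label{eq:Phi}
\Phi_K(\Sigma):=\sup_{J\succ0}\big\{F_K(J)-\ip J\Sigma\big\}+\log\det\Sigma+N .
\end{equation}

Put $\mathbb D=\sqrt N\,\B_2^N$. A sequence of bodies $K_N\subseteq\R^N$ is \emph{regular} if for every $\eps>0$ there is $t\ge1$ such that, for all large $N$, the body $K_N$ is covered by $e^{\eps N}$ translates of $t\mathbb D$, and $\mathbb D$ is covered by $e^{\eps N}$ translates of $tK_N$. This only restricts the position. By Pisier's theorem \cite[Chapter 7]{Pisier}, every body has a linear image for which both covering numbers are at most $e^{CN/t}$ for all $t\ge1$, with $C$ absolute.

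Let $\mathcal S$ be the set of positive left-continuous step functions on $(0,1]$. For $s\in\mathcal S$ put $D_N(s)=\operatorname{diag}(s(i/N))_{i\le N}$ and
\[
\phi_N(s):=\frac1N\min_{O\in O(N)}\Phi_{K_N}\big(OD_N(s)O^*\big).
\]
We say that $(K_N)$ has \emph{profile} $\phi$ if $\phi_N\to\phi$ pointwise on $\mathcal S$. Every regular sequence has a profile along a subsequence (Section \ref{sec:smooth}), and our results also apply along subsequences. Finally, if $m/N\to\alpha\in(0,1)$, let
\[
\Lambda(a,\kappa):=\lim_{N\to\infty}\frac1{N^2}\log\int_{\G_{m,N}}\det\big(D_N(a)_E\big)^{-\kappa N/2}\,\mu_{m,N}(\dint E),\qquad a\in\mathcal S,\ \kappa>0 .
\]
This limit exists by Lemma \ref{lem:ell} and does not depend on the bodies.

\begin{thmalpha}[LDP -- projections and sections of convex bodies]\label{thm:A}
Let $(K_N)$ be regular with profile $\phi$, let $m/N\to\alpha\in(0,1)$ and $E_N\sim\mu_{m,N}$, and put $\cX_N=f_{K_N}(E_N)/N$. Define
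\[
I_0(x):=\inf_{s\in\mathcal S}\ \sup_{a\in\mathcal S,\,\kappa>0}\Big\{\frac\kappa2\Big(\phi(s)-\int_0^1a(t)s(t)\,\dint t-x\Big)-\Lambda(a,\kappa)\Big\}
\]
and $x_*:=\inf\{x:I_0(x)=0\}$. Then $x_*$ is finite and $\cX_N\to x_*$ in probability. The sequence $\min\{\cX_N,x_*\}$ satisfies an LDP on $(-\infty,x_*]$ with speed $N^2$ and good rate function $I(x)=\lim_{y\downarrow x}I_0(y)$. Moreover, $0<I(x)<\infty$ whenever $\liminf_N\min_Ef_{K_N}(E)/N<x<x_*$.
\end{thmalpha}

For the next result no position is prescribed. For $r\ne0$ let
\[
Q^\prosec_{m,r}(K):=\Bigg(\int_{\G_{m,N}}\Big(\frac{\vol_m(K\prosec E)}{\vol_m(\B_2^m)}\Big)^r\mu_{m,N}(\dint E)\Bigg)^{\frac1{rm}} .
\]
Then $Q^|_{m,1}$ and $Q^\cap_{m,1}$ are the normalized quermassintegral and dual quermassintegral. Their affine versions are $Q^|_{m,-N}$ and $Q^\cap_{m,N}$, which are $SL(N)$-invariant by a theorem of Grinberg \cite{Grin}.

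\begin{thmalpha}[Affine quermassintegrals]\label{thm:B}
For every $\eps>0$ there is $N_0$ such that for all $N\ge N_0$, all $\eps N\le m\le N$, and every body $K\subseteq\R^N$,
\[
1\le\frac{\inf_{T\in SL(N)}Q^|_{m,1}(TK)}{Q^|_{m,-N}(K)}\le1+\eps
\qquad\text{and}\qquad
1\le\frac{Q^\cap_{m,N}(K)}{\sup_{T\in SL(N)}Q^\cap_{m,1}(TK)}\le1+\eps .
\]
\end{thmalpha}

\begin{rmk}
By Alexandrov's inequalities, $Q^|_{m,1}$ is non-increasing in $m$. Theorem \ref{thm:B} therefore gives
\[
Q^|_{\ell,-N}(K)\le(1+\eps)\,Q^|_{m,-N}(K),\qquad \eps N\le m\le\ell\le N .
\]
Without the factor $1+\eps$ this is the inequality conjectured by Lutwak; see \cite[Section 1]{MY}. Further, suppose that $K$ minimizes $Q^|_{m,1}$ among its $SL(N)$-images. Then Markov's inequality shows that the volume radius of a random projection is below $rQ^|_{m,1}(K)$ with probability at most $((1+\eps)r)^{Nm}$. This bound does not depend on $K$, and it is nontrivial for every fixed $r<1$ once $N$ is large.
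\end{rmk}

\begin{thmalpha}[LDP -- projections and sections of $\ell_p^N$-balls]\label{thm:C}
For every $p\in[1,\infty]$ and both choices of $\prosec$, the sequence $K_N=N^{1/p}\B_p^N$ is regular and has a profile, so that Theorem \ref{thm:A} applies. Suppose that $\prosec=|$ and $p\ge2$, or that $\prosec=\cap$ and $p\le2$. Then $\cX_N$ itself satisfies an LDP on $\R$ with speed $N^2$ and rate function $I$, extended by $+\infty$ to $(x_*,\infty)$.
\end{thmalpha}

\begin{rmk}
A coordinate projection of the cube has volume $2^m$, while by \eqref{eq:minor} the mean volume of a projection is $2^m\binom Nm^{1/2}e^{o(N)}$. In this case $I$ is thus finite and positive on an interval of length $-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. Outside the range of Theorem \ref{thm:C} we do not determine the opposite tail, that of large projections and small sections.
\end{rmk}

\subsection{Structural results}

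For a probability measure $\nu$ on $\G_{m,N}$ and $\Sigma\succ0$ put
\[
\Psi_\nu(\Sigma):=\sup_{B\succ0}\Big\{\int\log\det B_E\,\nu(\dint E)-\ip B\Sigma\Big\}.
\]
The next theorem compares $\int f_K\,\dint\nu$ with $\inf_\Sigma\{\Phi_K(\Sigma)+\Psi_\nu(\Sigma)\}$, in which the body and the measure are separated. Suppose that $\R^N$ is split into orthogonal blocks of dimensions $N_b\ge\beta N$, that $U$ is Haar distributed on $\prod_bSO(N_b)$, and that $E_0\in\G_{m,N}$. We then call the law of $UE_0$ a \emph{$\beta$-orbit measure}. The measure $\mu_{m,N}$ is an example.

\begin{thm}[Mean-field formula]\label{thm:MF}
Let $(K_N)$ be regular and $\eps,\beta>0$. There is $R\ge1$ such that the following holds for all large $N$ and all $1\le m\le N$, with $K=K_N$.
\begin{itemize}
\item[(a)] There is a Borel partition of $\G_{m,N}$ into at most $e^{\eps N^2}$ cells such that, for every probability measure $\nu$ carried by one cell, some $R^{-1}\preceq\Sigma\preceq R$ satisfies
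\[
\int f_K\,\dint\nu\ge\Phi_K(\Sigma)+\Psi_\nu(\Sigma)-\eps N .
\]
\item[(b)] For every $\beta$-orbit measure $\nu$ and every $\Sigma\succ0$,
\[
\int f_K\,\dint\nu\le\Phi_K(\Sigma)+\Psi_\nu(\Sigma)+\eps N .
\]
\end{itemize}
\end{thm}

In the proof the body is replaced by a smooth potential. We write $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt, and trace norm of a matrix. For $L\ge1$ let $\mathcal V_N(L)$ be the set of smooth even $V:\R^N\to\R$ with
\[
V(0)=0,\qquad L^{-1}\preceq\nabla^2V\preceq L,\qquad\|\nabla^2V(x)-\nabla^2V(y)\|_2\le L|x-y| .
\]
With $^\star$ denoting the Legendre transform, define for $J\succ-1/L$
\[
F_V(J):=\begin{cases}
\phantom{-}2\log\big((2\pi)^{-N/2}\int e^{-(V+q_J)^\star}\big)&:\ \prosec=|\\
-2\log\big((2\pi)^{-N/2}\int e^{-(V+q_J)}\big)&:\ \prosec=\cap,
\end{cases}
\]
and put $\Sigma(J):=\nabla F_V(J)$ and $A(J):=\Sigma(J)^{-1}-J$. If $V=q_A$, then $F_V(J)=\log\det(J+A)$ and $A(J)=A$ in both cases. In general we call $A(J)$ the \emph{self-energy}. For $\lambda\ge1$ let
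\[
\cJ:=\{J:-\tfrac1{2L}\preceq J\preceq2\lambda\},\qquad\cA:=\{A(J):J\in\cJ\}.
\]

\begin{thm}[Entropy of the self-energies]\label{thm:ent}
For all $L,\lambda\ge1$ and $\delta>0$ there is $N_0$ such that, for $N\ge N_0$ and $V\in\mathcal V_N(L)$, every subset of $\cA$ which is $\delta\sqrt N$-separated in $\|\cdot\|_2$ has at most $e^{\delta N^2}$ elements.
\end{thm}

\section{Preliminaries and more notation}

For the definition of an LDP and for Varadhan's lemma we refer to \cite{DZ}. We use the Pr\'ekopa--Leindler and Brascamp--Lieb inequalities \cite{BL}. In particular, a density $e^{-W}$ on a convex set with $\nabla^2W\succeq c$ satisfies the Poincar\'e inequality with constant $1/c$. For positive definite $n\times n$ matrices we have
\begin{equation}\label{eq:amgm}
\log\det B+\log\det S\le\ip BS-n .
\end{equation}

\subsection{Concentration and covering}

\begin{proposition}[{\cite[Chapter 5]{Meckes}}]\label{prop:conc}
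The Haar measure on $\prod_bSO(N_b)$, where $N_b\ge\max\{\beta N,3\}$, satisfies the logarithmic Sobolev and Poincar\'e inequalities for $\|\cdot\|_2$ with constant $C/(\beta N)$. In particular, $1$-Lipschitz functions $g$ satisfy $\P[|g-\E g|>t]\le2e^{-c\beta Nt^2}$. Here $C,c>0$ are absolute.
\end{proposition}

\begin{proposition}[Dual Sudakov inequality, {\cite[Chapter 4]{AGM}}]\label{prop:sud}
Let $\|\cdot\|_*$ be a seminorm on a Euclidean space and $G$ a standard Gaussian vector. A Euclidean ball of radius $r$ is covered by $\exp(C(r\,\E\|G\|_*/t)^2)$ balls of $\|\cdot\|_*$-radius $t$, with $C$ absolute.
\end{proposition}

\subsection{Background from random matrix theory}

Put $\varphi_{m,k}(B)=\int(\det B_E)^{-k/2}\mu_{m,N}(\dint E)$. If $E\sim\mu_{m,N}$, then $B^{-1/2}E$ has density $(\det B)^{m/2}(\det B_E)^{-N/2}$ with respect to $\mu_{m,N}$; see \cite[Chapter 2]{Chi}. Also $\det B_E=\det B\,\det(B^{-1})_{E^\perp}$ and $\det B_{B^{-1/2}E}=1/\det(B^{-1})_E$. Hence
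\begin{equation}\label{eq:sym}
\varphi_{m,k}(B)=(\det B)^{-k/2}\varphi_{N-m,k}(B^{-1})=(\det B)^{-m/2}\varphi_{m,N-k}(B^{-1}).
\end{equation}
Let $\chi(\mu)=\iint\log|x-y|\,\mu(\dint x)\mu(\dint y)$. This functional is strictly concave on the compactly supported probability measures for which it is finite.

\begin{proposition}[Spherical integrals, {\cite{GZ}, \cite[Section 2]{Gui}}]\label{prop:GZ}
Let $A_N,B_N$ be uniformly bounded symmetric matrices whose spectral measures converge to $\mu,\sigma$. Then
\[
\frac1{N^2}\log\int_{O(N)}e^{\frac N2\ip{A_N}{OB_NO^*}}\,\dint O
\]
converges to a limit $\mathcal I(\mu,\sigma)$. The function $\mathcal I(\mu,\sigma)+\frac14\chi(\mu)+\frac14\chi(\sigma)$ is jointly concave on the pairs with finite $\chi$.
\end{proposition}

The last assertion is read off from the formula in \cite{Gui}. Up to affine terms and a dilation of one measure, the function in question equals $-\frac14\inf\iint(j^2/\varrho+\frac{\pi^2}3\varrho^3)$. The infimum runs over solutions of the linear equation $\partial_t\varrho+\partial_xj=0$ joining the two measures, and the integrand is convex. We also note that the expression under the limit is Lipschitz in the two spectral measures for the Wasserstein distance $W_1$, uniformly in $N$. So $\mathcal I$ is continuous, and the convergence is uniform when the supports are bounded.

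\begin{proposition}[Wishart matrices, {\cite{HP}}]\label{prop:HP}
Let $\mathsf W=\frac1N\sum_{i\le k}g_ig_i^*$ with independent standard Gaussian $g_i\in\R^m$, where $k>m$, $m/N\to\alpha>0$, and $k/N\to\kappa$. The spectral measure of $\mathsf W$ satisfies an LDP with speed $N^2$ and good rate function
\[
\mathcal W(\sigma)=-\frac{\alpha^2}2\chi(\sigma)+\frac\alpha2\int\big(x-(\kappa-\alpha)\log x\big)\sigma(\dint x)+\mathrm{const}.
\]
\end{proposition}

It is also classical that $\|\mathsf W\|$ is bounded in probability, and that $\frac1m\log\det\mathsf W$ converges in probability to the logarithmic moment of the Marchenko--Pastur law. This includes the case $\kappa=\alpha$.

\section{Proofs}

In Section \ref{sec:smooth} we pass from bodies to smooth potentials. Theorems \ref{thm:ent} and \ref{thm:MF} are proved in Sections \ref{sec:ent} and \ref{sec:MF}. Section \ref{sec:ell} deals with ellipsoids, and the last two sections deduce the main theorems. In Sections \ref{sec:smooth}--\ref{sec:MF}, the constants $C,c>0$ depend only on $L$ and $\lambda$ unless stated otherwise.

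\subsection{Smooth potentials}\label{sec:smooth}

Let $V\in\mathcal V_N(L)$, $J\in\cJ$, and $W=V+q_J$. For sections, let $X$ have density proportional to $e^{-W}$. For projections, let $X=\nabla W^\star(z)$, where $z$ has density proportional to $e^{-W^\star}$. The Hessians of $W$ and $W^\star$ lie between $c$ and $C$. So in both cases $X$ is centered and satisfies the Poincar\'e inequality with constant $C$. Define $\Phi_V$ by \eqref{eq:Phi} with $F_V$ in place of $F_K$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] We have $\Sigma(J)=\E XX^*$ and $L^{-1}\preceq A(J)\preceq L$. For projections, $\Sigma(J)=\E(J+\nabla^2V(X))^{-1}$.
\item[(b)] $F_V$ is concave and $\log\det(J+L^{-1})\le F_V(J)\le\log\det(J+L)$. The map $\Sigma(\cdot)$ is $C$-Lipschitz on $(\cJ,\|\cdot\|_2)$.
\item[(c)] $\Phi_V$ is $L$-Lipschitz for $\|\cdot\|_1$, and $\log\det(1+\Sigma/L)\le\Phi_V(\Sigma)\le L\tr\Sigma$. For $J\succeq0$,
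\begin{equation}\label{eq:PhiJ}
\Phi_V(\Sigma(J))=F_V(J)+\log\det\Sigma(J)+\ip{A(J)}{\Sigma(J)} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Differentiate under the integral. For projections, the derivative of $W^\star(z)$ with respect to $J$ in a direction $H$ is $-q_H(X)$, and integration by parts gives $\E XX^*=\E\nabla^2W^\star(z)=\E(\nabla^2W(X))^{-1}$. For sections, the Cram\'er--Rao and Brascamp--Lieb inequalities give $(\E\nabla^2W)^{-1}\preceq\Sigma(J)\preceq\E(\nabla^2W)^{-1}$. In both cases $(J+L)^{-1}\preceq\Sigma(J)\preceq(J+L^{-1})^{-1}$.

(b) For sections, concavity is H\"older's inequality. For projections it is Pr\'ekopa's theorem, since $W^\star(z)$ is jointly convex in $(z,J)$. The bounds follow from $q_{1/L}\le V\le q_L$. The second derivative of $F_V$ in a direction $H$ is $-2\Var q_H(X)$ for sections and $2\Var q_H(X)-2\E\ip{\nabla^2W^\star(z)HX}{HX}$ for projections. By the Poincar\'e inequality its modulus is at most $C\|H\|_2^2$.

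(c) The bounds follow from (b), by taking $J=\Sigma^{-1}$ and by \eqref{eq:amgm}. Concavity gives \eqref{eq:PhiJ}. For $\Sigma\succ0$, the supremum defining $\Phi_V(\Sigma)$ is attained at some $J\succeq0$, and the optimality conditions are
\begin{equation}\label{eq:KKT}
\Sigma(J)\preceq\Sigma,\qquad\Sigma(J)J=\Sigma J .
\end{equation}
The first gives $\Sigma^{-1}-J\preceq A(J)\preceq L$. The second gives $J^{1/2}\Sigma J^{1/2}=J^{1/2}\Sigma(J)J^{1/2}\preceq1$, so that $\Sigma^{-1}-J\succeq0$. Along a segment, $\Phi_V$ is absolutely continuous with derivative $\ip{\Sigma^{-1}-J}{\dot\Sigma}$ almost everywhere. This proves the Lipschitz bound.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $(K_N)$ be regular and $\eps\in(0,1)$. There is $L$ such that for all large $N$, with $K=K_N$, some $V\in\mathcal V_N(L)$ satisfies $|F_K(J)-F_V(J)|\le\eps N$ for all $J\succ0$. Consequently $|\Phi_K-\Phi_V|\le\eps N$. With $\lambda=L/\eps$ and $J_E:=\lambda P_{E^\perp}$,
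\begin{equation}\label{eq:fF}
\big|f_K(E)-F_V(J_E)+(N-m)\log\lambda\big|\le2\eps N\qquad\text{for all }E\in\G_{m,N}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $J$. For $\psi\ge0$ let $(2\pi)^{N/2}Z[\psi]$ be $\int\sup_x\psi(x)e^{-q_{J^{-1}}(z-x)}\dint z$ for projections and $\int\psi e^{-q_J}$ for sections. Write $Z[M]$ for $Z[1_M]$. The functional $Z$ is monotone, homogeneous, and countably subadditive. By the Pr\'ekopa--Leindler inequality, $Z[M]$ is log-concave under Minkowski combinations of convex sets, and $Z[-M]=Z[M]$. Thus, for bodies $M,M'$ and $t\ge1$,
\[
Z[x+M]\le Z[M],\qquad Z[M\cap(x+M')]\le Z[M\cap M'],\qquad Z[tM]\le t^NZ[M],
\]
where the last bound is a change of variables. Take $t$ from the definition of regularity and put $r=\eps/t$. The two coverings give
\[
Z[K]\le e^{\eps N}Z[K\cap t\mathbb D],\qquad Z[K+r\mathbb D]\le e^{\eps N}Z[(1+\eps)K]\le e^{2\eps N}Z[K].
\]
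Let $U(x)=\frac1{2\tau}\operatorname{dist}(x,K)^2+\frac\tau2|x|^2$. Then
\[
e^{-\tau t^2N/2}\,1_{K\cap t\mathbb D}\le e^{-U}\le\sum_{j\ge0}e^{-j^2r^2N/(2\tau)}\,1_{(j+1)(K+r\mathbb D)} .
\]
For small $\tau=\tau(\eps,t)\le1$ and large $N$ it follows that $|\log Z[e^{-U}]-\log Z[K]|\le3\eps N$.

Let $V_0=U^\star$ for projections and $V_0=U$ for sections. Then $\tau/2\preceq\nabla^2V_0\preceq2/\tau$ in the weak sense. Put $V(x)=\E V_0(x+\theta g)-\E V_0(\theta g)$, with $g$ standard Gaussian and $\theta^2=\eps\tau$. Then $|V-V_0|\le\eps N$, and so $|V^\star-V_0^\star|\le\eps N$. For a unit vector $v$ we have $\partial_v\nabla^2V(x)=\theta^{-1}\E[\nabla^2V_0(x+\theta g)v\,g^*]$. By Bessel's inequality this has Hilbert--Schmidt norm at most $2/(\tau\theta)$. So $V\in\mathcal V_N(L)$ with $L=L(\eps,t)$, and $|F_K-F_V|\le8\eps N$. We rename $\eps$.

Substituting $\lambda^{\pm1/2}y$ for the component in $E^\perp$ and using dominated convergence, we find
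\[
f_K(E)=\lim_{\lambda\to\infty}\big(F_K(\lambda P_{E^\perp}+\lambda^{-1}P_E)-(N-m)\log\lambda\big).
\]
By Lemma \ref{lem:basic}(a), dropping $\lambda^{-1}P_E$ changes $F_V$ by at most $LN/\lambda$. The derivative of $F_V(\lambda P_{E^\perp})-(N-m)\log\lambda$ in $\lambda$ lies in $[-LN/\lambda^2,0]$. Integrating it from $L/\eps$ to $\infty$ gives \eqref{eq:fF}.
\end{proof}

We record two consequences for regular sequences. First, $f_K/N$ is bounded, and $f_K$ is within $2\eps N$ of a $C\sqrt N$-Lipschitz function of $P_E$. By Proposition \ref{prop:conc}, for all $\eps,\beta>0$ there is $c>0$ such that, for large $N$, every $\beta$-orbit measure satisfies
\begin{equation}\label{eq:conc}
\nu\big(|f_K-\textstyle\int f_K\,\dint\nu|>\eps N\big)\le e^{-cN^2}.
\end{equation}
Second, for every $\eps>0$ there is $L$ such that for large $N$
\begin{equation}\label{eq:equi}
|\Phi_K(\Sigma)-\Phi_K(\Sigma')|\le2\eps N+L\|\Sigma-\Sigma'\|_1 .
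\end{equation}
So the $\phi_N$ are asymptotically equicontinuous in $L^1(0,1)$, and they are pointwise bounded by Lemma \ref{lem:basic}(c). A diagonal argument yields a profile along a subsequence.

\subsection{Proof of the entropy bound}\label{sec:ent}

We extend the self-energy to a holomorphic function of a complex matrix. This function is nearly determined by $O(N)$ bits, and it is almost insensitive to Gaussian noise. Analytic continuation then recovers $A(J)$ from a very noisy observation of $J$, which carries little information.

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Fix $\rho\ge1$ with $8\lambda^2/\rho^2\le\delta/2$. In this proof constants may also depend on $\rho$. Let
\[
\mathcal D=\Big\{Y\in\mathbb C^{N\times N}:\ \tfrac12(Y+Y^*)\succeq-\tfrac3{4L},\ \|Y\|\le2\lambda+9\rho\Big\}.
\]

\emph{Step 1: a holomorphic extension.} For a path $\omega$ in $\R^N$ and $Y\in\mathcal D$, let $\cT_{t,s}$ solve
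\[
\partial_t\cT_{t,s}=-\big(Y+\nabla^2V(\omega_t)\big)\cT_{t,s},\qquad\cT_{s,s}=1 .
\]
Then $\|\cT_{t,s}\|\le e^{-(t-s)/(4L)}$ for $t\ge s$. So $\cR(\omega,Y):=\int_0^\infty\cT_{t,0}\,\dint t$ is holomorphic in $Y$ and has norm at most $4L$. By Duhamel's formula and the Lipschitz property of $\nabla^2V$,
\begin{equation}\label{eq:Rlip}
\|\cR(\omega,Y)-\cR(\omega',Y)\|_2\le C\int_0^\infty e^{-t/(4L)}|\omega_t-\omega'_t|\,\dint t .
\end{equation}
Given $J\in\cJ$, we define a stationary Markov process $(X_t)_{t\in\R}$ whose marginal is the law of $X$. For projections it is the constant path. For sections it solves $\dint X_t=-\nabla W(X_t)\dint t+\sqrt2\,\dint B_t$. Put $\cR_J(Y)=\E\,\cR((X_t),Y)$. Note that the law of the path depends on $J$, but not on $Y$.

We have $\cR_J(J)=\Sigma(J)$. For projections this is Lemma \ref{lem:basic}(a). For sections it is the Helffer--Sj\"ostrand representation \cite{HS}. Indeed, the semigroup satisfies $\operatorname{Cov}(g,h)=\int_0^\infty\E\ip{\nabla P_tg}{\nabla h}\dint t$, and for $Y=J$ the matrix $\cT_{t,0}$ is the derivative of $X_t$ with respect to $X_0$.

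For a unit vector $\xi\in\mathbb C^N$, the process $v_t=\int_{-\infty}^t\cT_{t,s}\xi\,\dint s$ is stationary, has mean $\cR_J(Y)\xi$, and solves $\dot v=\xi-(Y+\nabla^2V(X_t))v$. From $\E\dot v=0$ we get $\E|v|^2\ge c$. From $\frac{\dint}{\dint t}\E|v|^2=0$ we get $\operatorname{Re}\ip\xi{\E v}\ge\E|v|^2/(4L)$. Hence $\|\cR_J(Y)^{-1}\|\le C$. So
\[
A_J(Y):=\cR_J(Y)^{-1}-Y
\]
is holomorphic, satisfies $\|A_J(Y)\|\le C$ on $\mathcal D$, and $A_J(J)=A(J)$.

\emph{Step 2: its derivative is small.} Let $\cR_+=\int_0^\infty\cT_{t,0}\,\dint t$ and $\cR_-=\int_{-\infty}^0\cT_{0,s}\,\dint s$ along the stationary path. Both have mean $\bar\cR=\cR_J(Y)$. By Duhamel's formula and stationarity, the derivative of $\cR_J$ in a direction $H$ is $-\E[\cR_+H\cR_-]$. Therefore
\[
\mathrm DA_J(Y)[H]=\bar\cR^{-1}\,\E\big[(\cR_+-\bar\cR)H(\cR_--\bar\cR)\big]\,\bar\cR^{-1}.
\]
By the Markov property we may replace $\cR_+$ by $h(X_0)=\E[\cR_+\,|\,X_0]$. Two paths driven by the same noise do not move apart, so by \eqref{eq:Rlip} the map $h$ is $C$-Lipschitz into $\|\cdot\|_2$. The Poincar\'e inequality, applied to linear functionals of $h$, gives $\|\E[(h(X_0)-\bar\cR)\gamma]\|_2^2\le C\,\E|\gamma|^2$ for every scalar random variable $\gamma$. We take for $\gamma$ the entries of $\cR_--\bar\cR$ and sum over them. This gives
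\begin{equation}\label{eq:HS}
\sum_{i,j}\big\|\mathrm DA_J(Y)[e_ie_j^*]\big\|_2^2\le C\,\E\|\cR_--\bar\cR\|_2^2\le CN .
\end{equation}

Let $\Gamma$ have independent circular complex Gaussian entries with $\E|\Gamma_{ij}|^2=\rho^2/N$. Let $\Gamma'$ be $\Gamma$ conditioned on $\|\Gamma\|\le3\rho$, an event of probability at least $1/2$ for large $N$. Put $\zeta_0=3\rho+1$. If $|\zeta-\zeta_0|=1$, then $J+\zeta+\Gamma'\in\mathcal D$. The law of $\Gamma'$ is invariant under multiplication by unimodular scalars, so the mean value property gives $\E A_J(J+\zeta+\Gamma')=A_J(J+\zeta)$. Moreover, $\Gamma'$ satisfies the Poincar\'e inequality with constant $\rho^2/N$. By \eqref{eq:HS},
\begin{equation}\label{eq:noise}
\E\|A_J(J+\zeta+\Gamma')-A_J(J+\zeta)\|_2^2\le C .
\end{equation}

\emph{Step 3: sampling.} Let $\eta\in(0,1)$. Fix an $\eta\sqrt N$-net of $\eta^{-1}\mathbb D$ which contains $0$ and has at most $(3/\eta^2)^N$ points. For $0\le t\le1/\eta$ let $\hat X_t$ be the net point nearest to $X_{\eta^2\lfloor t/\eta^2\rfloor}$, and let $\hat X_t=0$ for $t>1/\eta$. We have $\E|X_t|^2\le CN$ and $\E|X_t-X_s|^2\le CN|t-s|$. So for the pair $(X,\hat X)$ the right-hand side of \eqref{eq:Rlip} has mean at most $C\eta\sqrt N$.

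Let $w$ be a tuple of $\lceil\eta^{-2}\rceil$ independent copies of $\hat X$, and let $\hat\cR_w(Y)$ be the average of $\cR(\cdot,Y)$ over these paths. Since $\|\cR\|_2\le4L\sqrt N$,
\begin{equation}\label{eq:sample}
\E\|\hat\cR_w(Y)-\cR_J(Y)\|_2\le C\eta\sqrt N\qquad\text{for each }Y\in\mathcal D .
\end{equation}
The tuple $w$ lies in a set of cardinality at most $e^{C(\eta)N}$ which does not depend on $J$.

\emph{Step 4: counting.} Let $\E_\zeta$ denote the average over the circle $|\zeta-\zeta_0|=1$, and let $N\ge\eta^{-2}$. For a tuple $w(J)$ let $\mathcal G_J$ be the set of $Y$ with $\|Y-J\|\le3\rho$ and
\[
\E_\zeta\Big[\|\hat\cR_{w(J)}(Y+\zeta)-\cR_J(Y+\zeta)\|_2+\|A_J(Y+\zeta)-A_J(J+\zeta)\|_2\Big]\le C\eta\sqrt N .
\]
By \eqref{eq:noise}, \eqref{eq:sample}, Fubini's theorem, and Markov's inequality, we can choose $w(J)$ so that $\P[J+\Gamma\in\mathcal G_J]\ge1/4$. The density of $J+\Gamma$ with respect to the law of $\Gamma$ has second moment $e^{2N\|J\|_2^2/\rho^2}\le e^{\delta N^2/2}$. The Cauchy--Schwarz inequality gives
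\begin{equation}\label{eq:mass}
\P[\Gamma\in\mathcal G_J]\ge\tfrac1{16}e^{-\delta N^2/2}.
\end{equation}

Suppose that $w(J)=w(J')$ and $Y\in\mathcal G_J\cap\mathcal G_{J'}$. Then $\E_\zeta\|\cR_J(Y+\zeta)-\cR_{J'}(Y+\zeta)\|_2\le C\eta\sqrt N$. Since the inverses are bounded, the same holds for $A_J(Y+\zeta)-A_{J'}(Y+\zeta)$. So the function
\[
\psi(\zeta):=N^{-1/2}\big(A_J(J+\zeta)-A_{J'}(J'+\zeta)\big)
\]
satisfies $\E_\zeta\|\psi(\zeta)\|_2\le C\eta$. By Cauchy's formula, $\|\psi\|_2\le C\eta$ on the disc $|\zeta-\zeta_0|\le1/2$. On the disc $|\zeta-\zeta_0|\le\zeta_0+\frac1{4L}$, which has $0$ in its interior, $\psi$ is holomorphic and $\|\psi\|_2\le C$. Hadamard's three-circles theorem gives $\|\psi(0)\|_2\le C\eta^c$, that is,
\[
\|A(J)-A(J')\|_2\le C\eta^c\sqrt N .
\]
Fix $\eta$ with $C\eta^c<\delta$. In a $\delta\sqrt N$-separated family of self-energies, members with the same tuple then have disjoint sets $\mathcal G_J$. By \eqref{eq:mass} the family has at most $16e^{C(\eta)N+\delta N^2/2}$ members, which is at most $e^{\delta N^2}$ for large $N$.
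\end{proof}

\subsection{Proof of the mean-field formula}\label{sec:MF}

Define the seminorm $\|D\|_\cA=\sup_{A\in\cA}|\ip AD|$, so that $\|D\|_\cA\le L\sqrt N\|D\|_2$. Let $D$ be a random symmetric matrix with $\E\|D\|_2\le C\sqrt N$ and $\P[|\ip AD|>t]\le2e^{-ct^2}$ for all $A\in\cA$. A union bound over a maximal $\delta\sqrt N$-separated subset of $\cA$ and Theorem \ref{thm:ent} give $\E\|D\|_\cA\le C(\delta+\sqrt\delta)N$ for large $N$. Thus
\begin{equation}\label{eq:width}
\E\|D\|_\cA=o(N),
\end{equation}
uniformly in $V$ and $D$. The next lemma shows that $V$ behaves like a fixed quadratic form under changes which are small in this seminorm.

\begin{lemma}\label{lem:flat}
Let $0\preceq J_0,J_1\preceq\lambda$, $A_0=A(J_0)$, $S_i=(J_i+A_0)^{-1}$, and $D=S_1-S_0$. Then
\[
\|A(J_1)-A_0\|_2^2+\big|F_V(J_1)+\log\det S_1-F_V(J_0)-\log\det S_0\big|\le C\|D\|_\cA .
\]
\end{lemma}

\begin{proof}
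The segment $S_t=S_0+tD$, $0\le t\le1$, lies between $(\lambda+A_0)^{-1}$ and $A_0^{-1}$. On its $c$-neighborhood in operator norm we have $J:=S^{-1}-A_0\in\cJ$. There we define $g(S)=F_V(J)+\log\det S$. With $\Delta=A(J)-A_0=\Sigma(J)^{-1}-S^{-1}$,
\[
\nabla g(S)=S^{-1}-S^{-1}\Sigma(J)S^{-1}=S^{-1}\Sigma(J)\Delta=\Delta-\Delta\Sigma(J)\Delta .
\]
By the first expression, $\nabla g$ is bounded in $\|\cdot\|$ and $C$-Lipschitz in $\|\cdot\|_2$. By the second, $\|\Delta\|_2\le C\|\nabla g\|_2$. By the third, and since $\|D\|\le C$,
\begin{equation}\label{eq:HJ}
|\ip{\nabla g}D|\le2\|D\|_\cA+C\|\nabla g\|_2^2 .
\end{equation}
Put $p_t=\nabla g(S_t)$, so that $p_0=0$. Fix $t$ and let $H=\theta p_t$, where $\theta>0$ is a small constant. Taylor's formula gives
\[
\big(g(S_t+H)-g(S_t)\big)-\big(g(S_0+H)-g(S_0)\big)\ge(\theta-C\theta^2)\|p_t\|_2^2 .
\]
The left-hand side equals $\int_0^t\ip{\nabla g(S_u+H)-\nabla g(S_u)}D\,\dint u$. By \eqref{eq:HJ} it is at most
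\[
4\|D\|_\cA+C\int_0^t\|p_u\|_2^2\,\dint u+C\theta^2\|p_t\|_2^2 .
\]
For small $\theta$, Gronwall's lemma yields $\|p_t\|_2^2\le C\|D\|_\cA$ on $[0,1]$. At $t=1$ this bounds $\|A(J_1)-A_0\|_2^2$. Integrating \eqref{eq:HJ} along the segment bounds $|g(S_1)-g(S_0)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MF}]
Take $V$, $L$, $\lambda$, and $J_E$ from Lemma \ref{lem:smooth}. It suffices to obtain errors of at most $5\eps N$.

(a) Fix $\delta\in(0,1)$. By \eqref{eq:width}, a standard Gaussian vector $G$ in the space of symmetric matrices satisfies $\E\|G\|_\cA=o(N^{3/2})$. Also $\|\Sigma(J_E)\|_2\le L\sqrt N$. So Theorem \ref{thm:ent} and Proposition \ref{prop:sud} give a Borel partition of $\G_{m,N}$ into $e^{o(N^2)}$ cells such that
\[
\|A(J_E)-A(J_{E'})\|_2\le\delta\sqrt N,\qquad\|\Sigma(J_E)-\Sigma(J_{E'})\|_\cA\le\delta N
\]
whenever $E$ and $E'$ lie in the same cell. Let $\nu$ be carried by one cell and put $\bar\Sigma=\int\Sigma(J_E)\,\nu(\dint E)$. Then $R^{-1}\preceq\bar\Sigma\preceq R$ with $R=L+\lambda$.

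Fix $E$ in the cell and put $J_0=J_E$ and $A_0=A(J_0)$. The matrix $S_1=\int(J_{E'}+A_0)^{-1}\nu(\dint E')$ equals $(J_1+A_0)^{-1}$ for some $0\preceq J_1\preceq\lambda$. We have $\|S_1-\bar\Sigma\|_2\le C\delta\sqrt N$, and hence $\|S_1-\Sigma(J_0)\|_\cA\le C\delta N$. By Lemma \ref{lem:flat}, both $\|A(J_1)-A_0\|_2$ and $\|\Sigma(J_1)-S_1\|_2$ are at most $C\sqrt{\delta N}$. We now use, in turn, the Lipschitz property of $\Phi_V$, formula \eqref{eq:PhiJ}, and Lemma \ref{lem:flat} together with $A_0\in\cA$. Up to errors $C\sqrt\delta N$,
\[
\Phi_V(\bar\Sigma)\approx\Phi_V(\Sigma(J_1))\approx F_V(J_1)+\log\det S_1+\ip{A_0}{S_1}\approx\Phi_V(\Sigma(J_E)).
\]
For $B\succ0$, the Schur complement formula, \eqref{eq:amgm}, and \eqref{eq:PhiJ} give
\[
\log\det B_E+(N-m)\log\lambda\le\log\det(B+J_E)\le\ip B{\Sigma(J_E)}+F_V(J_E)-\Phi_V(\Sigma(J_E)).
\]
Integrate over $\nu$, take the supremum over $B$, and apply Lemma \ref{lem:smooth}. For small $\delta$ this proves (a).

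(b) Let $E=UE_0$ have law $\nu$. For $\eta\in(0,1]$ put $\mathbf J=J_E+\eta P_E$ and
\[
G(B)=\E\log\det(B+\mathbf J),\qquad G^\#(\Sigma)=\max_{B\succeq0}\{G(B)-\ip B\Sigma\}.
\]
Taking $B=\Sigma^{-1}$ and using Lemma \ref{lem:basic}(c), we get
\[
\Phi_V(\Sigma)+G^\#(\Sigma)\ge\log\det\big((1+\Sigma/L)(\Sigma^{-1}+\eta)\big)-N .
\]
So $\Phi_V+G^\#$ attains its minimum at some $S_0\succ0$. This function is the sum of $\log\det$ and two finite convex functions, whose subgradients are the negatives of the maximizers in their definitions. Hence there are maximizers $J_0\succeq0$ and $B\succeq0$ with $J_0+B=S_0^{-1}$.

We claim that $J_0\succ0$. Put $S'=\E(B+\mathbf J)^{-1}\preceq(B+\eta)^{-1}$. As in \eqref{eq:KKT}, $S'B=S_0B$. If $J_0v=0$, then $v=S_0Bv=S'Bv$. Thus $\ip{Bv}v=\ip{S'^{-1}v}v\ge\ip{Bv}v+\eta|v|^2$, and $v=0$. This proves the claim. Now \eqref{eq:KKT} gives $S_0=\Sigma(J_0)$, so $B=A(J_0)\succeq1/L$. Therefore
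\[
(J_0+B)^{-1}=S_0=S'=\E(\mathbf J+B)^{-1},
\]
and in particular $J_0\preceq\lambda$.

The matrix $D=(\mathbf J+B)^{-1}-S_0$ is thus a centered $C$-Lipschitz function of $U$. By Proposition \ref{prop:conc} and \eqref{eq:width}, $\E\|D\|_\cA=o(N)$, uniformly in $\eta$ and in the $\beta$-orbit measure. Lemma \ref{lem:flat} with $J_1=\mathbf J$ gives
\[
\E F_V(J_E)\le\E F_V(\mathbf J)=F_V(J_0)+\log\det S_0+G(B)+o(N)=\min(\Phi_V+G^\#)+o(N).
\]
Given $\Sigma\succ0$, we bound the minimum by the value at $\Sigma+\lambda^{-1}$. By Fischer's inequality, every $B'\succeq0$ satisfies
\[
\log\det(B'+\mathbf J)\le\log\det(B'+\eta)_E+(N-m)\log\lambda+\lambda^{-1}\tr B' .
\]
Hence $G^\#(\Sigma+\lambda^{-1})\le\Psi_\nu(\Sigma)+\eta\tr\Sigma+(N-m)\log\lambda$. Also $\Phi_V(\Sigma+\lambda^{-1})\le\Phi_V(\Sigma)+\eps N$. Letting $\eta\to0$ and applying Lemma \ref{lem:smooth} proves (b).
\end{proof}

\subsection{Computations for ellipsoids}\label{sec:ell}

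\begin{lemma}\label{lem:ell}
Let $m/N\to\alpha\in(0,1)$. Let $B=B_N$ be symmetric with spectrum in a fixed compact subset of $(0,\infty)$, and let its spectral measure converge to $\mu$.
\begin{itemize}
\item[(a)] The limit $\Lambda(\mu,\kappa)=\lim N^{-2}\log\varphi_{m,\kappa N}(B)$ exists and is differentiable in $\kappa>0$.
\item[(b)] Let $u$ be a random variable with a smooth density of compact support in $(0,\infty)$, and let $(\beta_b)_{b\le r}$ be a probability vector. If $\mu=\sum_b\beta_b\operatorname{Law}(a_bu)$, then $\Lambda(\mu,\kappa)$ is differentiable in each $a_b>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $N^{-2}\log\varphi_{m,\kappa N}(B)$ is Lipschitz in $\kappa$ and in the spectral measure (for $W_1$), uniformly in $N$ and locally uniformly in $\kappa$. The family of measures in (b) keeps its form under $x\mapsto1/x$. By \eqref{eq:sym} we may therefore assume $\alpha\le1/2\le\kappa$. By scaling we may assume $b_0\preceq B\preceq1$. We replace $\kappa N$ by an integer $k>m$ with $k/N\to\kappa$.

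Let $E\sim\mu_{m,N}$ and $S=\frac1N\sum_{i\le k}g_ig_i^*$, where the $g_i$ are independent standard Gaussian vectors in $E$. Then
\[
\varphi_{m,k}(B)=\E\,e^{\frac N2\ip{1-B}S}.
\]
Let $\mathbb Q$ be the probability measure with density proportional to this integrand. Under $\mathbb Q$, the subspace $E$ has density proportional to $(\det B_E)^{-k/2}$. Moreover, $S_E=B_E^{-1/2}\mathsf WB_E^{-1/2}$, where, given $E$, the operator $\mathsf W$ is distributed as in Proposition \ref{prop:HP}. Choose $R$ such that $\mathbb Q[\|\mathsf W\|\le b_0R]\ge3/4$ for large $N$. Then
\[
\E\,e^{\frac N2\ip{1-B}{\min(S,R)}}\le\varphi_{m,k}(B)\le2\,\E\big[e^{\frac N2\ip{1-B}S}1_{\{\|S\|\le R\}}\big].
\]
The untilted law of $S$ is orthogonally invariant. We condition on its spectrum and use Propositions \ref{prop:GZ} and \ref{prop:HP} with Varadhan's lemma. This shows that the limit exists and that
\begin{equation}\label{eq:Lam}
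\Lambda(\mu,\kappa)=\max_\sigma\Big\{\mathcal I\big(\check\mu,\alpha\sigma+(1-\alpha)\delta_0\big)-\mathcal W(\sigma)\Big\}.
\end{equation}
Here $\sigma$ runs over the probability measures on $[0,R]$, and $\check\mu$ is the image of $\mu$ under $x\mapsto1-x$.

Replace $\delta_0$ by the uniform law on $[0,\theta]$. Then $\chi$ of the second argument is $\alpha^2\chi(\sigma)$ plus an affine function of $\sigma$. We apply Proposition \ref{prop:GZ} and let $\theta\to0$. It follows that
\[
\mathcal I\big(\check\mu,\alpha\sigma+(1-\alpha)\delta_0\big)+\tfrac14\chi(\mu)+\tfrac{\alpha^2}4\chi(\sigma)
\]
is jointly concave. Without the term $\chi(\mu)$, concavity in $\sigma$ extends by continuity to every $\mu$. Now $-\mathcal W$ contains the term $\frac{\alpha^2}2\chi(\sigma)$, so a strictly concave term is left over. Hence the maximizer $\sigma_*$ in \eqref{eq:Lam} is unique, and $\Lambda(\mu,\kappa)+\frac14\chi(\mu)$ is concave in $\mu$.

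(a) Fix $\eps>0$. By the facts recalled after Proposition \ref{prop:HP}, there are $w\in\R$ and $\theta>0$ such that, for large $N$, the event
\[
\|\mathsf W\|\le b_0R,\qquad|\log\det\mathsf W-wN|\le\eps N,\qquad\log\det(1+\theta\mathsf W^{-1})\le\eps N
\]
has $\mathbb Q$-probability at least $1/2$. It is independent of $E$. The eigenvalues of $S_E$ dominate those of $\mathsf W$. So on this event $\log\det B_E=\log\det\mathsf W-\log\det S_E$ is within $2\eps N$ of $wN-\log\det(S_E+\theta)$. Since $\sigma_*$ is unique, the $\mathbb Q$-probability that $\|S\|\le R$ and that the spectral measure of $S_E$ lies outside a given neighborhood of $\sigma_*$ is at most $e^{-cN^2}$, for some $c>0$. Consequently the bounded variable $N^{-1}\log\det B_E$ lies in a fixed interval of length $6\eps$, except with $\mathbb Q$-probability $2e^{-cN^2}$. The one-sided derivatives at $\kappa$ of the convex function $\Lambda(\mu,\cdot)$ therefore differ by at most $3\eps$. As $\eps$ is arbitrary, they agree.

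(b) Let $\mu_t$ be obtained by replacing $a_b$ with $a_b+t$. The function $t\mapsto\Lambda(\mu_t,\kappa)$ is convex, because $(\det B_E)^{-k/2}$ is log-convex in $B$. The density of $\mu_t$ is smooth in $(t,x)$. So $\chi(\mu_t)$ is smooth in $t$, and the densities of $\frac12(\mu_t+\mu_{-t})$ and $\mu_0$ differ uniformly by $O(t^2)$. The concavity of $\Lambda+\frac14\chi$ and the Lipschitz property of $\Lambda$ now give
\[
\Lambda(\mu_t,\kappa)+\Lambda(\mu_{-t},\kappa)-2\Lambda(\mu_0,\kappa)\le O(t^2).
\]
A convex function with this property is differentiable at $0$.
\end{proof}

\subsection{Proof of the LDP}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $I_0(x)=\inf_sI(s,x)$, where $I(s,x)$ is the supremum in the definition. The function $I_0$ is non-increasing, and letting $\kappa\to0$ shows that $I_0\ge0$. We first prove that for all $x<y$
\begin{equation}\label{eq:tails}
\limsup_{N\to\infty}\frac{\log\P[\cX_N\le x]}{N^2}\le-I_0(y),\qquad
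\liminf_{N\to\infty}\frac{\log\P[\cX_N\le y]}{N^2}\ge-I_0(x).
\end{equation}

\emph{Upper bound.} Let $4\eps<y-x$. Pass to a subsequence which realizes the upper limit, and assume that $\P[\cX_N\le x]>0$ along it. Some cell of Theorem \ref{thm:MF}(a) meets $\{f_K\le xN\}$ in a set $\mathcal E$ with $\mu_{m,N}(\mathcal E)\ge e^{-\eps N^2}\P[\cX_N\le x]$. Let $\nu$ be $\mu_{m,N}$ conditioned on $\mathcal E$, and let $\Sigma$ be given by the theorem.

We round the ordered eigenvalues of $\Sigma$ upwards to a step function $s$ with $n$ equal steps and values in $n^{-1}\mathbb N$. This gives $\Sigma'=OD_N(s)O^*\succeq\Sigma$ with $\|\Sigma'-\Sigma\|_1=O(RN/n)$. For a large fixed $n$, \eqref{eq:equi} yields $\Phi_K(\Sigma)\ge N\phi_N(s)-3\eps N$. Only finitely many $s$ occur, so we may assume that $s$ does not depend on $N$. For $a\in\mathcal S$ and $B=OD_N(a)O^*$ we obtain
\[
\frac1N\int\log\det B_E\,\nu(\dint E)\le x+4\eps-\phi(s)+\int_0^1as+o(1).
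\]
By Jensen's inequality, $\varphi_{m,\kappa N}(B)\ge\mu_{m,N}(\mathcal E)\exp(-\frac{\kappa N}2\int\log\det B_E\,\dint\nu)$. Since $a$ and $\kappa$ are arbitrary, the upper limit is at most $\eps-I(s,y)\le\eps-I_0(y)$. Let $\eps\to0$.

\emph{Lower bound.} Suppose that $I(s,x)<\gamma<\infty$, where $s$ takes the values $s_b$ on intervals of lengths $\beta_b$, $b\le r$. After rotating $K_N$, we may assume that $\Phi_K(D_N(s))=N\phi_N(s)$. Let $P_b$ be the corresponding coordinate projections. Fix a small $\delta>0$, and let $u$ have a smooth density supported in $[1,1+\delta]$. Let $Q_b$ be diagonal and supported on block $b$, with the quantiles of $u$ as entries. For $a\in(0,\infty)^r$ put $B=\sum_ba_bQ_b$, and write $\tilde\Lambda(a,\kappa)$ for the limit in Lemma \ref{lem:ell}. Define
\[
h(a,\kappa)=-\frac2\kappa\big(\tilde\Lambda(a,\kappa)+\gamma\big)-(1+\delta)\sum_b\beta_ba_bs_b .
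\]
Approximating the diagonal of $B$ by step functions, we see that $I(s,x)<\gamma$ implies $\phi(s)+h\le x$. Let $(a,\kappa)$ maximize $h$ on $[\delta,1/\delta]^{r+1}$.

Let $\pi$ be the probability measure with $\mu_{m,N}$-density proportional to $(\det B_E)^{-\kappa N/2}$. Let $\Sigma_E$ be $(B_E)^{-1}$, extended by $0$ on $E^\perp$. By the concavity of $\log\det$, for small $t$ of either sign,
\[
\int e^{-\frac{tN}2\log\det B_E}\dint\pi=\frac{\varphi_{m,(\kappa+t)N}(B)}{\varphi_{m,\kappa N}(B)},\qquad
\int e^{-\frac{t\kappa N}2\ip{Q_b}{\Sigma_E}}\dint\pi\le\frac{\varphi_{m,\kappa N}(B+tQ_b)}{\varphi_{m,\kappa N}(B)} .
\]
Lemma \ref{lem:ell} and Chernoff's bound give sets $\mathcal E$ with $\pi(\mathcal E)\to1$ on which, uniformly,
\[
\frac{\log\det B_E}N\to v:=-2\,\partial_\kappa\tilde\Lambda,\qquad
\frac{\ip{Q_b}{\Sigma_E}}{N}\to\beta_bt_b:=-\frac2\kappa\,\partial_{a_b}\tilde\Lambda .
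\]
Thus $\mu_{m,N}(\mathcal E)=e^{-(H+o(1))N^2}$ with $H=-\frac\kappa2v-\tilde\Lambda$, and $0\le H\le\frac\kappa2\log(2/\delta^2)$. From $\ip B{\Sigma_E}=m$ and $\Sigma_E\preceq B^{-1}$ we get $\sum_b\beta_ba_bt_b=\alpha$ and $t_b\le1/a_b$. Moreover,
\[
\partial_{a_b}h=\beta_b\big(t_b-(1+\delta)s_b\big),\qquad\partial_\kappa h=\frac2{\kappa^2}(\gamma-H).
\]
For small $\delta$, the first derivative would be negative if $a_b=1/\delta$, and the second would be positive if $\kappa=\delta$. So neither case occurs at the maximum. It follows that $t_b\le(1+\delta)s_b$, with equality unless $a_b=\delta$, and that $H\le\gamma$, with equality unless $\kappa=1/\delta$. Consequently
\[
x\ge\phi(s)+v+\frac2\kappa(H-\gamma)-(1+\delta)\sum_b\beta_ba_bs_b\ge\phi(s)+v-\alpha-O(\delta),
\]
where the implied constant depends only on $s$ and $\gamma$.

Let $E_0\in\mathcal E$, and let $\nu$ be the law of $UE_0$, where $U$ is Haar distributed on the product of the rotation groups of the blocks. Since $P_b\preceq Q_b$, for large $N$ we have
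\[
\E\,U\Sigma_{E_0}U^*=\sum_b\frac{\ip{P_b}{\Sigma_{E_0}}}{\tr P_b}P_b\preceq\Sigma':=(1+2\delta)D_N(s).
\]
Applying \eqref{eq:amgm} in $UE_0$ with $S=U\Sigma_{E_0}U^*$ gives $\Psi_\nu(\Sigma')\le\log\det B_{E_0}-m$. Directly from \eqref{eq:Phi}, $\Phi_K(\Sigma')\le N\phi_N(s)+2\delta N$. By Theorem \ref{thm:MF}(b),
\[
\frac1N\int f_K\,\dint\nu\le\phi(s)+v-\alpha+2\delta+o(1)\le x+O(\delta)+o(1).
\]
For small $\delta$, \eqref{eq:conc} shows that $\nu(f_K\le yN)\ge1/2$ for all $E_0\in\mathcal E$. Since $\mu_{m,N}$ is rotation invariant,
\[
\P[\cX_N\le y]\ge\tfrac12\mu_{m,N}(\mathcal E)\ge e^{-(\gamma+o(1))N^2}.
\]
This completes the proof of \eqref{eq:tails}.

\emph{From tails to the LDP.} Since $\cX_N$ is bounded, \eqref{eq:tails} shows that $I_0=0$ far to the right and $I_0=\infty$ far to the left. So $x_*$ is finite and $I$ is a good rate function. For $x<x_*$ we have $I(x)>0$ and $\P[\cX_N\le x]\to0$. For $y>x_*$ we have $\P[\cX_N\le y]\ge e^{-o(N^2)}$. Together with \eqref{eq:conc}, this gives $\cX_N\to x_*$ in probability.

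The upper bound for closed sets follows from \eqref{eq:tails}. For the lower bound, let $x+\eps<x_*$. Let $p_-$, $p_0$, $p_+$ be the probabilities of $\cX_N\le x-\eps$, of $|\cX_N-x|<\eps$, and of $\cX_N\ge x+\eps$. By \eqref{eq:fF} there is an $O(N^{-1/2})$-Lipschitz function of $P_E$ which equals $0$ near the first event and $1$ near the third. The Poincar\'e inequality gives $p_-p_+\le O(N^{-2})p_0$. As $p_+\to1$, we get $p_0\ge\frac12\P[\cX_N<x+\eps]\ge e^{-(I(x)+o(1))N^2}$. At $x=x_*$ the lower bound follows from the convergence in probability.

Finally, a ball of radius $c\sqrt N$ in $\G_{m,N}$, for the metric $\|P_E-P_{E'}\|_2$, has measure at least $e^{-C(c)N^2}$ by a volumetric covering argument. With \eqref{eq:fF} and \eqref{eq:tails}, this shows that $I(x)<\infty$ for $x>\liminf_N\min_Ef_{K_N}(E)/N$.
\end{proof}

\subsection{From the general results to quermassintegrals and $\ell_p^N$-balls}

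\begin{proof}[Proof of Theorem \ref{thm:B}]
The lower bounds follow from Jensen's inequality and affine invariance. Both ratios are invariant under linear maps of $K$. By Pisier's theorem it therefore suffices to show that they tend to $1$ along any regular sequence for which $\alpha:=m/N$ stays bounded below.

Fix $\delta>0$ and put $\mathcal Q=-\frac2N\log\int e^{-Nf_K/2}\,\dint\mu_{m,N}$. Apply Theorem \ref{thm:MF}(a) with $\delta$ in place of $\eps$, and take the cell which contributes most to this integral. Let $\nu$ be the probability measure on that cell with density proportional to $e^{-Nf_K/2}$, and let $H$ be its relative entropy with respect to $\mu_{m,N}$. Then, for some $R^{-1}\preceq\Sigma\preceq R$,
\[
\mathcal Q\ge\int f_K\,\dint\nu+\frac2NH-2\delta N\ge\Phi_K(\Sigma)+\Psi_\nu(\Sigma)+\frac2NH-3\delta N .
\]
By the entropy inequality and \eqref{eq:sym}, every $B\succ0$ satisfies
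\[
\int\log\det B_E\,\nu(\dint E)+\frac2NH\ge-\frac2N\log\varphi_{m,N}(B)=\alpha\log\det B .
\]
Put $T=(\Sigma/\alpha)^{1/2}$ and choose $B=T^{-2}$ in the definition of $\Psi_\nu$. This gives
\[
\mathcal Q\ge\Phi_K(\Sigma)-m-\alpha\log\det T^2-3\delta N .
\]

Let $K'=T^{\pm1}K$. These bodies again form a regular sequence, because $T$ and $T^{-1}$ are bounded. A change of variables gives $F_{K'}(TJT)=F_K(J)+\log\det T^2$, and so $\Phi_{K'}(\alpha)=\Phi_K(\Sigma)$. By \eqref{eq:amgm} and $\E P_E=\alpha$, we have $\Psi_{\mu_{m,N}}(\alpha)\le-m$. Theorem \ref{thm:MF}(b) yields $\E f_{K'}\le\Phi_K(\Sigma)-m+\delta N$.

Let $K''$ be the dilate of $K'$ with the same volume as $K$. It is an $SL(N)$-image of $K$, and $f_{K''}=f_{K'}-\alpha\log\det T^2$. Thus $\E f_{K''}\le\mathcal Q+4\delta N$. By \eqref{eq:conc} and the boundedness of $f_{K''}/N$,
\[
\pm2\log\E\,e^{\pm f_{K''}/2}\le\mathcal Q+5\delta N
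\]
for large $N$. So the ratio in the theorem is at most $e^{5\delta/(2\alpha)}$, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Regularity.} For $p<p'$ we have $N^{1/p'}\B_{p'}^N\subseteq N^{1/p}\B_p^N$. By Sch\"utt's theorem \cite{Schutt}, for $\log N\le k\le N$ the ball $\B_p^N$ is covered by $2^k$ translates of $C(\log(1+N/k)/k)^{1/p-1/p'}\B_{p'}^N$. Take $k=\lfloor\eps N\rfloor$, with one of the two exponents equal to $2$.

\emph{Existence of the profile.} Fix $s\in\mathcal S$ and a large $n$, and let $\Sigma_0$ attain the minimum in $\phi_n(s)$. Write $N=jn+r$ with $0\le r<n$, and put $\Sigma=\Sigma_0^{\oplus j}\oplus\mathrm{Id}_r$. The ordered eigenvalues of $\Sigma$ and $D_N(s)$ differ by $O(N/n+n)$ in $\ell_1$. We claim that
\begin{equation}\label{eq:subadd}
\limsup_{N\to\infty}\frac1N\Phi_{K_N}(\Sigma)\le\phi_n(s)+O\Big(\frac{\log n}n\Big).
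\end{equation}
By \eqref{eq:equi} this implies $\limsup_N\phi_N(s)\le\liminf_n\phi_n(s)$, so the profile exists.

The function $F_{K_N}$ is concave, by the argument of Lemma \ref{lem:basic}(b), and it is invariant under conjugation by signed permutations. Averaging over those which fix $\Sigma$, we may restrict the supremum in \eqref{eq:Phi} to $J=J_0^{\oplus j}\oplus t\,\mathrm{Id}_r$. For such $J$ the functional $Z$ is multiplicative on product bodies. For sections, \eqref{eq:subadd} now follows from $K_N\supseteq K_n^j\times[-1,1]^r$.

For projections, let $j\ge n$. The blocks of any $x\in K_N$ satisfy $\sum_{i\le j}\|x_i\|_{K_n}\le j+1$. So $K_N$ is covered by the bodies $\prod_{i\le j}(t_iK_n)\times[-N,N]^r$, where the $t_i$ are positive multiples of $1/n$ with $\sum_it_i\le(1+2/n)j$. There are at most $(3en)^j$ of them. By the log-concavity and scaling properties in the proof of Lemma \ref{lem:smooth},
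\[
\prod_{i\le j}Z_{t_iK_n}(J_0)\le(1+2/n)^{jn}Z_{K_n}(J_0)^j .
\]
The last $r$ coordinates contribute $r\,\Phi_{[-N,N]}(1)=O(n\log N)$. This proves \eqref{eq:subadd}.

\emph{The opposite tail.} It remains to show that $\max_Ef_{K_N}(E)/N\to x_*$ in the stated range of $p$. Then $\cX_N$ and $\min\{\cX_N,x_*\}$ differ by a deterministic $o(1)$, and so they satisfy the same LDP.

Let $\Theta$ be an $m\times N$ matrix whose rows form an orthonormal basis of $E$. Let $c_{\mathsf I}$ be its squared maximal minors, so that $\sum_{\mathsf I}c_{\mathsf I}=1$, and put $M=\binom Nm$. For $E\sim\mu_{m,N}$, each $c_{\mathsf I}$ is distributed as a product of independent $\mathrm{Beta}(\frac i2,\frac{N-m}2)$ variables, $i\le m$. Hence
\begin{equation}\label{eq:minor}
\E\,c_{\mathsf I}^{t/2}=M^{-t/2}N^{O(1)}\qquad\text{for fixed }t>-1 .
\end{equation}
Below, $b>0$ denotes factors which do not depend on $E$.

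For $p\ge2$ the body $K_N$ is a zonoid. So $\vol_m(K_N|E)=b\,\E|\det(\Theta\Xi)|$, where the $m$ columns of $\Xi$ are drawn independently from its normalized generating measure; see \cite[Sections 3.5 and 5.3]{Schneider}. The law of $\Xi$ is invariant under signed permutations of the rows. By the Cauchy--Binet formula, the average of $\det(\Theta\Xi)^2$ over these is $M^{-1}\det(\Xi^*\Xi)$. Thus every $E$ satisfies
\[
\vol_m(K_N|E)\le b\,M^{-1/2}\,\E\det(\Xi^*\Xi)^{1/2}.
\]
By rotation invariance, the mean over $E$ is the same expression with $\E c_{\mathsf I}^{1/2}$ in place of $M^{-1/2}$. The claim follows from \eqref{eq:minor} and \eqref{eq:conc}.

For $p\le2$ we have $e^{-|t|^p}=\E e^{-wt^2}$ for a positive random variable $w$. Let $w_1,\dots,w_N$ be independent copies, and put $w_{\mathsf I}=\prod_{i\in\mathsf I}w_i$ and $\bar w=M^{-1}\sum_{\mathsf I}w_{\mathsf I}$. Integrating $e^{-\|x\|_p^p}$ over $E$ gives $\vol_m(K_N\cap E)=b\,\E(\sum_{\mathsf I}c_{\mathsf I}w_{\mathsf I})^{-1/2}$. We apply Jensen's inequality once to the average over permutations of the $w_i$, and once with the weights $w_{\mathsf I}/(M\bar w)$. With $v_0=b\,\E\bar w^{-1/2}$, exchangeability gives
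\[
v_0\le\vol_m(K_N\cap E)\le v_0\,M^{-3/2}\sum_{\mathsf I}c_{\mathsf I}^{-1/2}.
\]
For $\theta\in(0,1)$, subadditivity of $x\mapsto x^\theta$ and \eqref{eq:minor} yield $\E(\vol_m(K_N\cap E_N)/v_0)^\theta\le M^{1-\theta}N^{O(1)}$. Letting $\theta\to1$ shows that $N^{-1}\log(\vol_m(K_N\cap E_N)/v_0)\to0$ in probability. Since $v_0$ is a lower bound for every $E$, the claim follows.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\small
\bibitem{APS} R. Adamczak, P. Pivovarov, and P. Simanjuntak. Limit theorems for the volumes of small codimensional random sections of $\ell_p^n$-balls. \emph{Ann. Probab.} 52 (2024).
\bibitem{AGM} S. Artstein-Avidan, A. Giannopoulos, and V. Milman. \emph{Asymptotic Geometric Analysis, Part I}. AMS, 2015.
\bibitem{BGH} S. Belinschi, A. Guionnet, and J. Huang. Large deviation principles via spherical integrals. arXiv:2004.07117.
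\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22 (1976).
\bibitem{CD} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299 (2016).
\bibitem{Chi} Y. Chikuse. \emph{Statistics on Special Manifolds}. Springer, 2003.
\bibitem{DP} N. Dafnis and G. Paouris. Estimates for the affine and dual affine quermassintegrals of convex bodies. \emph{Illinois J. Math.} 56 (2012).
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 1998.
\bibitem{Eldan} R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} 28 (2018).
\bibitem{GPT} N. Gantert, J. Prochno, and P. Tuchel. Large deviations for sums of multivariate stretched-exponential random variables: the few-big-jumps principle. arXiv:2602.01168.
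\bibitem{Grin} E. Grinberg. Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies. \emph{Math. Ann.} 291 (1991).
\bibitem{Gui} A. Guionnet. First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models. \emph{Comm. Math. Phys.} 244 (2004); arXiv:math/0211131.
\bibitem{GZ} A. Guionnet and O. Zeitouni. Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.} 188 (2002); addendum, 216 (2004).
\bibitem{HS} B. Helffer and J. Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74 (1994).
\bibitem{HP} F. Hiai and D. Petz. Eigenvalue density of the Wishart matrix and large deviations. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 1 (1998).
\bibitem{KMP} Z. Kabluchko, A. Marynych, and J. Prochno. Intrinsic volumes of $\ell_p$-balls and a continuum of Maxwell--Poincar\'e--Borel laws for their curvature measures. arXiv:2605.11995.
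\bibitem{KR} S. S. Kim and K. Ramanan. Large deviation principles induced by the Stiefel manifold, and random multidimensional projections. \emph{Electron. J. Probab.} 28 (2023).
\bibitem{LL} L. Lin and M. Lindsey. Bold Feynman diagrams and the Luttinger--Ward formalism via Gibbs measures. Part II: Non-perturbative analysis. arXiv:1809.02901.
\bibitem{Lutwak} E. Lutwak. Inequalities for Hadwiger's harmonic quermassintegrals. \emph{Math. Ann.} 280 (1988).
\bibitem{Meckes} E. Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge Univ. Press, 2019.
\bibitem{MY} E. Milman and A. Yehudayoff. Sharp isoperimetric inequalities for affine quermassintegrals. \emph{J. Amer. Math. Soc.} 36 (2023).
\bibitem{OW} M. Opper and O. Winther. Expectation consistent approximate inference. \emph{J. Mach. Learn. Res.} 6 (2005).
\bibitem{PaPa} G. Paouris and R. Pathak. Optimal mean width and metric entropy estimates for convex bodies. arXiv:2607.29522.
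\bibitem{PaPi} G. Paouris and P. Pivovarov. Small-ball probabilities for the volume of random convex sets. \emph{Discrete Comput. Geom.} 49 (2013).
\bibitem{PPZ} G. Paouris, P. Pivovarov, and J. Zinn. A central limit theorem for projections of the cube. \emph{Probab. Theory Related Fields} 159 (2014).
\bibitem{Pisier} G. Pisier. \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge Univ. Press, 1989.
\bibitem{PTT} J. Prochno, C. Th\"ale, and P. Tuchel. Limit theorems for the volume of random projections and sections of $\ell_p^N$-balls. arXiv:2412.16054.
\bibitem{Schneider} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge Univ. Press, 2014.
\bibitem{Schutt} C. Sch\"utt. Entropy numbers of diagonal operators between symmetric Banach spaces. \emph{J. Approx. Theory} 40 (1984).
\end{thebibliography}
\end{document}
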